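\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\def\b{\beta}
\def\o{\omega}
\def\t{\tau}
\def\a{\alpha}
\def\ep{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{{\cal C}}
\newcommand{\av}[1]{{\rm Av}\left(#1\right)}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Local Order Beyond the Linear Law in Finite-Dimensional Spin-Glass Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For Gaussian Ising spin glasses in any dimension $d\ge2$, with next-nearest-neighbour couplings of any strength, we prove that the loss of order between two spins at distance $r$ is at most $Cr/(\b\log^c r)$. The bound holds at every temperature and in every random field, zero included. The correlation length thus grows faster than $\b$, unlike that of a chain. For the nearest-neighbour model in a random field $\Gamma$ we prove local order at arbitrary distances with a constant of order $\Gamma^{-2/(d+2)}$ in place of $\Gamma^{-1}$. This is optimal for $d=1$, and the first result improves it by a logarithm.
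\end{abstract}
\maketitle

It is not known whether the Edwards-Anderson model \cite{EA} on $\Z^d$ orders at positive temperature in any fixed dimension (see \cite{Pei}, and \cite{Ch} for zero temperature). What can be proved is local order: at low temperature two replicas nearly agree on suitable products of spins. To our knowledge, the available estimates for finite-range models have the same dependence on distance and field in all dimensions.

This letter gives two estimates that use the dimension. One shows that order is lost more slowly with distance than along a chain. The other shows that a much weaker random field is enough to maintain it at arbitrary distances.

We work with the general Gaussian Hamiltonian
\be\label{H}
H(\s)=-\sum_{A\subset\Lambda}J_A\s_A ,\qquad \s_A=\prod_{i\in A}\s_i ,
\ee
where $\s_i=\pm1$ and the $J_A$ are independent centred Gaussians with standard deviations $\Xi_A\ge0$. We write $\o$ for the Gibbs state at inverse temperature $\b$, and Av for the disorder average. Two hypotheses will be used.

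(N) $\Lambda$ is a box or a torus in dimension $d\ge1$, and $\Xi_{\{i,j\}}\ge\Delta>0$ for nearest neighbours.

(D) $\Lambda=(\Z/N\Z)^d$ with $d\ge2$. The $\Xi_A$ are invariant under translations and under permutations and reflections of the coordinates. Moreover $\Xi_{\{i,j\}}\ge\Delta>0$ whenever $|i-j|$ is $1$ or $\sqrt2$.

Any further Gaussian couplings compatible with these hypotheses are allowed.

Put $\kappa=\sqrt{2/\pi}$. For a single coupling one has $\av{\o^2(\s_A)}\ge1-\kappa/(\b\Xi_A)$ (see \cite{NS,CU}). Applied along a path, this gives the linear law
\be\label{lin}
\av{\o^2(\s_i\s_j)}\ge1-\frac{\kappa\,|i-j|_1}{\b\Delta} ,
\ee
which is exact for a chain in zero field to first order in $1/\b$. Contucci and Unguendoli \cite{CU} proved a bound independent of the distance in a random field of strength $\Gamma$, with leading term $2\kappa/(\b\Gamma)$. They pointed out that this constant diverges as $\Gamma\to0$, and that the zero-field constant diverges with the distance.

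Both divergences have since been removed for slowly decaying power-law couplings. Franz \cite{F} did so in one dimension, for variances $|i-j|^{-a}$ with $1<a<2$. Okuyama and Ohzeki \cite{OO} obtained zero-field order for long-range models in any dimension, and Franz, Parisi and Ricci-Tersenghi \cite{FPR} proved replica symmetry breaking in the long-range chain. These results concern models with couplings at every length scale.

The following two theorems cover couplings of finite range.

\begin{theorem}
Under {\rm (D)}, for all $\b$, $N$ and $i,j\in\Lambda$,
\be\label{T1}
\av{\o^2(\s_i\s_j)}\ge1-\frac{C\,|i-j|}{\b\Delta\,[\log(2+|i-j|)]^{c}} ,
\ee
where $c=1/500$ and $C$ depends only on $d$.
\end{theorem}

\begin{theorem}
Let $\Xi_{\{i\}}\ge\Gamma>0$ for all $i$, and put $\lambda=(\Delta/\Gamma)^{2/(d+2)}$.

{\rm (a)} Under {\rm (N)}, if the sides of $\Lambda$ are at least $\lambda$, then for all $\b$ and all $i,j$, whatever their distance,
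\be\label{T2}
\av{\o^2(\s_i\s_j)}\ge1-(2+3\kappa d)\frac{\lambda}{\b\Delta} .
\ee

{\rm (b)} Under {\rm (D)}, if $\Gamma\le\Delta$ and $N\ge2\lambda\log(2+\lambda)$, then (\ref{T2}) holds with $\lambda$ replaced by $C\lambda[\log(2+\lambda)]^{-c/2}$, where $C$ depends only on $d$.

{\rm (c)} Consider a free chain of $N$ spins having only bonds of strength $\Delta$ and fields of strength $\Gamma\le\Delta$. If $\b\Delta\ge4\lambda$, then
\[
\limsup_{N\to\infty}\frac1{N^2}\sum_{i,j}\av{\o^2(\s_i\s_j)}\le1-\frac{\lambda}{15\b\Delta} .
\]
\end{theorem}

At fixed $\Delta$ and large $\b$, Theorem 1 extends order from distances $o(\b)$ to distances $o(\b\log^c\b)$. Theorem 2 gives order at all distances for $\Gamma\gg\b^{-(d+2)/2}$, where \cite{CU} requires $\Gamma\gg\b^{-1}$.

Both statements concern the overlap $q_i=\s^1_i\s^2_i$ of two replicas. Let $P$ be its quenched law, $q_A=\prod_{i\in A}q_i$, and
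\[
\a_A=1-\av{\o^2(\s_A)}=2P(q_A=-1).
\]
Writing $A\cdot B$ for the symmetric difference, we have
\be\label{tri}
\a_{A\cdot B}\le\a_A+\a_B .
\ee
We also use gauge invariance: for each $\s$, the substitution $J_A\to J_A\s_A$ preserves the law of $J$ and the partition function $Z(J)$.

Two ideas in the proofs come from earlier work. The first is that the disorder is log-concave once a Gibbs sample is given \cite{AL,F}. The second is to move a coupling through the value at which two states exchange stability. This underlies the critical droplets of Newman and Stein (see \cite{NS2}) and is used with three replicas in \cite{FPR}.

We prove Theorem 1 by contradiction. If the linear law were nearly attained, a typical sample would contain two flat walls of low energy that cross. Such walls share a bond. Moving the coupling of that bond then produces more crossings of low energy than there is room for.

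Rescale $\b$ so that $\Delta=1$. Here $C$ denotes absolute constants, and a bond is a pair $b$ of sites with $\Xi_b\ge1$. Let the $\gamma_\s$ be independent standard Gumbel variables and put
\[
E(\s)=-H(\s)+\gamma_\s/\b .
\]
For any $H$, the maximizer of $E$ has law $\o$. Call $\s$ {\it $t$-low} if $E(\s)\ge\max E-t$, and write $\Pr$ for the law of $(J,\gamma)$. We need two estimates on low configurations.

Call distinct bonds $b_1,\dots,b_k$ {\it $t$-degenerate} if there are $k+1$ $t$-low configurations whose vectors $(\s_{b_1},\dots,\s_{b_k})$ are affinely independent. For $k\le3$,
\be\label{deg}
\Pr(b_1,\dots,b_k\mbox{ are $t$-degenerate})\le Ct^k .
\ee
Indeed, fix the $k+1$ vectors. The maximum of $E$ over the configurations with a given vector $x$ is $\sum_mJ_{b_m}x_m$, plus a term independent of these couplings. The $k+1$ maxima must be within $t$ of each other. This confines $k$ linear forms in the $J_{b_m}$, with nonzero integer determinant, to intervals of length $2t$. The couplings have density at most one, so (\ref{deg}) follows.

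Next let $\s$ be the maximizer, and let $\cC$ be a set of configurations that does not contain the all-plus one. With products taken site by site,
\be\label{exist}
\Pr(\mbox{no $t$-low $\t$ has }\s\t\in\cC)\le e^{-\b tP(q\in\cC)} .
\ee
The event says that $\s$ remains the maximizer when $t$ is added to $E(\t)$ for every $\t$ with $\s\t\in\cC$. Its probability is therefore
\[
\Phi(t)=\sum_\s\av{\frac{e^{-\b H(\s)}}{\sum_\t e^{-\b H(\t)+\b t1_\cC(\s\t)}}} .
\]
By gauge invariance all terms of the sum are equal. Each is the integral over $J$ of a function that is log-concave in $(J,t)$. Marginals of log-concave functions are log-concave \cite{P}, so $\log\Phi$ is concave. Since $\Phi(0)=1$ and $\Phi'(0)=-\b P(q\in\cC)$, we obtain (\ref{exist}).

From now on we look only at the plane of the first two coordinates. For $v\in\Z^2$ put $D(v)=\b P(q_0\ne q_v)$. This function is even and subadditive, and $D(v)\le|v|_1$ by (\ref{lin}). We extend $q$ and $D$ to real points by rounding to a nearest site.

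Fix $2\le r\le N/2$ and let $\nu=D(re_1)/r\in(0,1]$. Let $M$ be the least power of two with $M\ge C_0\nu^{-9}$, where $C_0$ is a large absolute constant, and put $K=M^{17}$. We claim that
\be\label{claim}
r<K^{18K^3+3} .
\ee
This gives $\log r\le CM^{52}\le C\nu^{-468}$, which is (\ref{T1}) along an axis. The general case follows from (\ref{tri}) and the symmetry of the model. Suppose then that (\ref{claim}) fails.

We first find a scale on which $D$ is almost linear along every line. For $v\in\Z^2$ with $|v|_\infty\le K$, the numbers $K^{-j}D(K^jv)$ lie in $[0,2K]$ and are nonincreasing in $j$. Their sum over $v$ is at most $18K^3$. Hence, for some $j<18K^3$, each of them decreases by at most one from $j$ to $j+1$. With $\ell=K^j$ and $L=K^2\ell$, this reads
\[
KD(\ell v)-D(K\ell v)\le L/K .
\]
For integers $0\le k\le K$, subadditivity then gives
\[
kD(\ell v)-L/K\le D(k\ell v)\le kD(\ell v).
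\]
The vectors $K\ell v$ form a grid of spacing $L/K$ in $[-L,L]^2$, and $D$ is Lipschitz up to rounding. It follows that $|D(\mu u)-\mu D(u)|\le CL/K$ for all $u\in[-L,L]^2$ and $\mu\in[0,1]$.

Let $Q=[-L/2,L/2]^2$. For $x,z\in Q$ and $y$ on the segment between them, we deduce
\be\label{col}
\b P(q_x=q_z\ne q_y)\le CL/K ,
\ee
because twice the left side is $D(y-x)+D(z-y)-D(z-x)$, up to rounding. Also $L\le r/K^2\le\nu r/2$. Cutting $re_1$ into pieces of length $L/16$ and a remainder therefore gives
\be\label{low}
D(Le_1/16)\ge\nu L/32 .
\ee

We now show that walls are straight on this scale. Put $w=L/M$ and $s=L/M^2$. The {\it grid points} are the points of $Q\cap s\Z^2$. Call $q$ {\it flat} if some line, avoiding the grid points, separates those with $q=1$ from those with $q=-1$.

By Kirchberger's theorem \cite{Ki}, two finite planar sets can be strictly separated by a line if this is true for every choice of at most four of their points. So if $q$ is not flat, one of two things happens.

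In the first case, a grid point $p$ lies in a triangle $xyz$, possibly degenerate, of grid points of the opposite sign. Take $u\in[y,z]$ with $p\in[x,u]$. Then $(x,p,u)$ or $(y,u,z)$ realizes the event in (\ref{col}).

In the second case, two segments with grid endpoints of opposite signs cross. Then their crossing point, with the endpoints of one of them, realizes that event.

There are at most $CM^{16}$ choices of points, so
\[
\b P(q\mbox{ is not flat})\le CL/M\le\nu L/64 .
\]
Together with (\ref{low}), this shows that flat overlaps whose line passes within $L/16$ of the origin have probability at least $\nu L/(64\b)$. Divide the directions of lines into four sectors of $45^\circ$. For one sector, the set $\cC$ of such overlaps satisfies $\b P(q\in\cC)\ge\nu L/256$. The same holds for its rotation $\cC'$ by $90^\circ$.

Put
\[
n=600/\nu,\qquad t=n/L ,
\]
so that $wt=n/M\le1$. By (\ref{exist}), with probability at least $4/5$ there are $t$-low configurations $\t,\t'$ with $\s\t\in\cC$ and $\s\t'\in\cC'$. Their two lines make an angle of at least $45^\circ$, so they meet at a point $o$ with $|o|<L/6$.

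Triangulate $Q$ with its nearest-neighbour bonds and one family of diagonals. Only these bonds are considered below, and distances between them are measured from midpoints. Let $S_t$ be the set of single bonds that are $t$-degenerate. The {\it coarse lines} are the horizontal and vertical lines through $w\Z^2$. A {\it link} is a segment of a coarse line between consecutive grid points. We impose three more events.

(E1) No link contains a $t$-degenerate pair of bonds.

(E2) $S_{2t}$ has at most $C_1n$ bonds on $\partial Q$.

(E3) There are at most $C_1n^2w$ bonds $b$ such that $(b,f)$ or $(b,f,f')$ is $2t$-degenerate for some bonds $f,f'$ lying on coarse lines within $15w$ of $b$.

By (\ref{deg}), (E1) fails with probability at most $CM^3s^2t^2=Cn^2/M$. The counts in (E2) and (E3) have means at most $Cn$ and $CL^2(wt^2+w^2t^3)\le Cn^2w$. We can thus fix an absolute constant $C_1$ such that, with probability at least $1/2$, the configurations $\t,\t'$ exist and (E1)--(E3) hold. We call this the good event.

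On the good event the two walls share a bond near $o$. To see this, give each site $x$ the colour $(\s_x\t_x,\s_x\t'_x)$. The {\it type} of a bond is the product of the colours of its ends. Two bonds of distinct types, both different from $(+,+)$, form a $t$-degenerate pair, as witnessed by $\s,\t,\t'$. By (E1), each link therefore carries at most one nontrivial type, and at most two colours.

Let $R$ be the $3\times3$ block of coarse cells whose central cell contains $o$. The two lines cross $\partial R$ alternately, in four distinct links. Along $\partial R$ the colours of the grid points thus run once around the cycle
\[
(+,+),\quad(-,+),\quad(-,-),\quad(+,-).
\]
In particular $\partial R$ contains a bond $f$ of type $(-,+)$ and a bond $f'$ of type $(+,-)$.

We now use the parity argument of Sperner's lemma. Call a bond a door if its ends have colours $(+,+)$ and $(-,+)$. Exactly one link of $\partial R$ contains an odd number of doors. Hence some triangle in $R$ has exactly one door, and so has three different colours. Its sides carry all three nontrivial types. One side $g$ has $\t_g=\t'_g=-\s_g$, and $\t,\t'$ differ on the other two. Note that $g\in S_t$, and that $g$ is within $3w$ of $o$.

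Every bond $b\in S_{2t}$ within $12w$ of $o$ is counted in (E3). If its type is nontrivial, then $(b,f)$ or $(b,f')$ is degenerate. Otherwise $\s,\t,\t'$ agree on $b$, some $2t$-low configuration differs from them there, and $(b,f,f')$ is degenerate.

The point $o$ can be located from the boundary of $Q$. The two lines cross $\partial Q$ in four links, and each of these contains a bond on which $\t$ and $\t'$ differ. Joining opposite bonds gives two lines that pass within $s$ of $o$ and make an angle of at least $30^\circ$. They meet within $4s\le w$ of $o$.

For a bond $g$ and a set of bonds $S$, call $(g,S)$ {\it admissible} if the following three conditions hold.

(i) $S$ contains another side of a triangle that has $g$ as a side.

(ii) $S$ has at most $C_1n$ bonds on $\partial Q$, and $g$ is within $4w$ of the intersection of two nonparallel lines, each passing through two of them.

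(iii) $S$ has at most $C_1n^2w$ bonds within $9w$ of $g$.

Every set $S$ satisfies
\be\label{count}
\#\{g:(g,S)\mbox{ is admissible}\}\le Cn^6w .
\ee
Indeed, (ii) allows at most $(C_1n)^4$ intersection points. The admissible bonds attached to one such point are within $8w$ of each other. By (i) and (iii) there are at most $4C_1n^2w$ of them.

For $\ep=\pm1$, consider the configurations whose value on $g$ is $\ep$ and whose $E$ is within $t$ of the maximum under that constraint. Let $S^{g,\ep}$ be the set of bonds on which two of them differ. This set does not depend on $J_g$. Let $\chi_{g,\ep}$ be the indicator that $(g,S^{g,\ep})$ is admissible.

On the good event, take the bond $g$ found above and $\ep=\t_g$. Then $S^{g,\ep}$ contains every bond on which $\t$ and $\t'$ differ, and it is contained in $S_{2t}$. So $\chi_{g,\ep}=1$, and we have proved
\be\label{half}
\frac12\le\sum_{g,\ep}\Pr(g\in S_t,\ \chi_{g,\ep}=1).
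\ee

It remains to move $J_g$, with everything else fixed. The two constrained maxima differ by $2(J_g-\theta)$, where $\theta$ does not depend on $J_g$. Thus $g\in S_t$ means $|J_g-\theta|\le t/2$. On the other hand, when $\ep(J_g-\theta)>t/2$ we have $S_t=S^{g,\ep}$. Let $p_{g,\ep}$ be the conditional probability of this last event.

For a standard Gaussian, the maximum of the density on $[x-\frac12,x+\frac12]$ is at most $C$ times the square root of the mass beyond $x+\frac12$, uniformly in $x$. Since $\Xi_g\ge1$ and $t\le1$, the conditional probability of $g\in S_t$ is at most $Ct\sqrt{p_{g,\ep}}$. Write $\mathbb E$ for the expectation under $\Pr$. By Cauchy--Schwarz, (\ref{half}) becomes
\[
\frac12\le Ct\Big(\sum_{g,\ep}\mathbb E\chi_{g,\ep}\Big)^{1/2}
\Big(\sum_{g,\ep}\mathbb E\,\chi_{g,\ep}\,p_{g,\ep}\Big)^{1/2}.
\]
The first sum is at most $CL^2t=CnL$. This follows from (i) and the proof of (\ref{deg}) with $k=1$, applied under the constraint on $g$. The second sum is at most the mean number of $g$ for which $(g,S_t)$ is admissible, and (\ref{count}) bounds that number. Therefore
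\[
\frac12\le C\,\frac nL\,(nL)^{1/2}(n^6w)^{1/2}=C\Big(\frac{n^9}{M}\Big)^{1/2}.
\]
This is false for large $C_0$. So (\ref{claim}) holds, and Theorem 1 is proved.

For Theorem 2 we first derive a correlation inequality for the general Hamiltonian (\ref{H}). Write $\o_A=\o(\s_A)$ and define
\begin{align*}
\Theta(A,B)&={\rm Av}\big(1-\o_A^2-\o_B^2-\o_{A\cdot B}^2+2\o_A\o_B\o_{A\cdot B}\big),\\
W(A,B)&=\a_A\a_B-\Theta(A,B).
\end{align*}
We claim that, for all real $c_A$,
\be\label{psd}
0\le\sum_{A,B}c_Ac_BW(A,B)\le\frac1{\b^2}\sum_A\frac{c_A^2}{\Xi_A^2} .
\ee
The upper bound is of Ghirlanda--Guerra type \cite{GG}.

By continuity we may assume that all $\Xi_A>0$. Draw $\s$ from $\o$ and set $X_A=J_A\s_A$. Gaussian integration by parts shows that $X_A$ has mean $\b\Xi_A^2\a_A$. Two integrations by parts, with $\partial_{J_A}\partial_{J_B}\o_{A\cdot B}$ averaging to $\b^2\Theta(A,B)$, give
\[
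{\rm Cov}(X_A,X_B)=\Xi_A^2\delta_{AB}-\b^2\Xi_A^2\Xi_B^2W(A,B).
\]
By gauge invariance, $X$ has density proportional to $e^{-V}$, where
\[
V(x)=\sum_A\Big(\frac{x_A^2}{2\Xi_A^2}-\b x_A\Big)+\log Z(x).
\]
Since $\log Z$ is convex, the Hessian of $V$ dominates ${\rm diag}(\Xi_A^{-2})$. The Brascamp--Lieb inequality \cite{BL} then bounds the covariance matrix by ${\rm diag}(\Xi_A^2)$. Hence the variance of $\sum_Ac_AX_A/\Xi_A^2$ lies between $0$ and $\sum_Ac_A^2/\Xi_A^2$, which is (\ref{psd}).

Now $W(A,A)=\a_A^2$, so Cauchy--Schwarz for the form $W$ gives $\Theta(A,B)\le2\a_A\a_B$. Also $\Theta(A,B)=\Theta(A,A\cdot B)$, by inspection. Combining the two,
\be\label{key}
W(A,B)\ge\a_A\a_B-2\a_A\a_{A\cdot B} .
\ee

Take a cube $U\subset\Lambda$ of side $L$. Let $\bar\a$ be the average of $\a_{\{i\}}$ over $U$, and put
\[
\rho=\max_{i\in U}\frac1{L^d}\sum_{j\in U}\a_{\{i\}\cdot\{j\}},\qquad
\eta=\frac1{\b\Gamma L^{d/2}} .
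\]
Using (\ref{psd}) and (\ref{key}) with $c_{\{i\}}=L^{-d}$ on $U$, we get $\bar\a^2-2\rho\bar\a\le\eta^2$. Thus $\bar\a\le2\rho+\eta$, and (\ref{tri}) yields
\be\label{site}
\a_{\{i\}}\le3\rho+\eta\qquad(i\in U).
\ee

Under (N), (\ref{lin}) gives $\rho\le\kappa d(L-1)/(2\b\Delta)$. Choosing $L=\lceil\lambda\rceil$ makes $\eta\le\lambda/(\b\Delta)$. Every site lies in such a cube, so (\ref{site}) and (\ref{tri}) prove (a).

Under (D), put $\ell=\log(2+\lambda)$ and $L=\lceil\lambda\ell^{2c/(d+2)}\rceil$. By Theorem 1, both $\rho$ and $\eta$ are at most $C\lambda\ell^{-cd/(d+2)}/(\b\Delta)$. Since $d\ge2$, this proves (b).

For (c) we use the weak-bond construction of Chen and Ma \cite{CM} (see also \cite{GD}). Set $\Delta=1$ and $L=\lceil(2\pi)^{2/3}\lambda\rceil\le4.41\lambda$. The function $\phi(\Gamma)={\rm Av}(\log Z)/(\b N)$ is convex. Its derivative is $\b\Gamma\bar\a$, where $\bar\a$ is now the average over the chain.

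Divide the chain into blocks of $2L$ sites, and cut the weakest of the first $L$ bonds in each block. The probability that $|J|>x$ is at most $e^{-\kappa x}$, so this bond has mean modulus at most $1/(\kappa L)$. Satisfy all the uncut bonds, and orient each segment along its total field. Each cut is followed by a segment of at least $L$ sites. Hence, as $N\to\infty$,
\[
\phi(\Gamma)\ge\kappa+\frac{\kappa\Gamma\sqrt L-2/(\kappa L)}{2L}-o(1)
\ge\kappa+\frac{\kappa\Gamma}{4\sqrt L}-o(1).
\]
In zero field $Z=2\prod2\cosh\b J$, which gives $\phi(0)\le\kappa+\kappa/(2\b^2)+o(1)$. For $\b\ge4\lambda$, convexity then yields
\[
\b\Gamma^2\bar\a\ge\phi(\Gamma)-\phi(0)\ge\frac1{15\lambda^2}-o(1),
\]
that is, $\bar\a\ge\lambda/(15\b)-o(1)$. By the Markov property of the chain, $|\o(\s_i\s_j)-\o(\s_i)\o(\s_j)|$ is at most the product of $|\tanh\b J|$ over the bonds between $i$ and $j$. Thus $\av{\o^2(\s_i\s_j)}\le1-\a_{\{i\}}+o(1)$ as $|i-j|\to\infty$, and (c) follows.

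These results do not establish a phase transition. That would follow from a bound independent of both the distance and $\Gamma$, which we do not obtain. The exponent $c$ has not been optimized. The diagonal couplings in (D) may be arbitrarily weak, but the proof of Theorem 1 needs them: with nearest-neighbour bonds only, two walls can cross at a plaquette without sharing a bond. For that model we prove Theorem 2(a), and we leave the sublinear law open.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{Pei} Y. R. Pei, arXiv:2609.22301.
\bibitem{Ch} S. Chatterjee, arXiv:2301.04112.
\bibitem{NS} C. M. Newman and D. L. Stein, Phys. Rev. B {\bf 46}, 973 (1992).
\bibitem{CU} P. Contucci and F. Unguendoli, arXiv:cond-mat/0409127.
\bibitem{F} S. Franz, arXiv:2612.43423.
\bibitem{OO} M. Okuyama and M. Ohzeki, preprint (December 2026), as reported in \cite{F}.
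\bibitem{FPR} S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{AL} P. M. Aronow and P. Lopatto, arXiv:2609.09103.
\bibitem{NS2} C. M. Newman and D. L. Stein, arXiv:2611.31584.
\bibitem{P} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{Ki} P. Kirchberger, Math. Ann. {\bf 57}, 509 (1903).
\bibitem{GG} S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{CM} H.-H. Chen and S.-K. Ma, J. Stat. Phys. {\bf 29}, 717 (1982).
\bibitem{GD} E. Gardner and B. Derrida, J. Stat. Phys. {\bf 39}, 367 (1985).
\end{thebibliography}
\end{document}
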